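# Perpetual in-out intermittency in delay-coupled FitzHugh–Nagumo oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two FitzHugh–Nagumo oscillators coupled through two delays exhibit in-out intermittency. A saddle fixed point draws trajectories towards the synchronization manifold, and a saddle periodic orbit ejects them. Saha and Feudel observed this numerically, as a transient accompanied by a chaotic set. For almost every unit in an explicit region containing their parameter values, we find an open set of positive couplings with a heteroclinic cycle through both saddles. At these couplings there are trajectories that remain intermittent for all time, with laminar lengths following any sequence from an unbounded alphabet. No chaos inside the manifold is involved. At the exact unit parameters of Saha and Feudel we obtain the Floquet exponents of the ejecting orbit, a heteroclinic cycle, and attractors with arbitrarily deep in-out cycles.

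## 1 Introduction

Many nonlinear systems alternate irregularly between long quiet phases and bursts. When the quiet phases are visits to an invariant manifold, one distinguishes on-off intermittency [1] from in-out intermittency [2]. The latter has been reported in dynamo models [3] and in coupled neurons [4].

Saha and Feudel found in-out intermittency in a pair of delay-coupled FitzHugh–Nagumo (FHN) units [5,6]. In [6] they attributed it to two non-chaotic sets, the origin and a small limit cycle. Their evidence is numerical, and the intermittency they observed is transient. They inferred the heteroclinic structure from a periodic regime and left the Floquet exponents of the limit cycle open. We know of no later proof of this mechanism for their model.

Here we prove that the mechanism occurs in that model, that it occurs on open sets of parameters, and that it can continue forever. The couplings we use lie near an explicit resonant double Hopf point.

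Related heteroclinic cycles have been studied in model vector fields, with the global connections assumed or computed numerically [7–9]. We use the classical heteroclinic triangle of the double Hopf bifurcation [10] and the resonant normal form of two identical oscillators [11,12]. The use of a delay to rotate the cubic coefficients is familiar from feedback control [13]. The final symbolic step is the method of stretching along paths [14].

Near such bifurcations, connections usually split beyond all orders, and chaos is derived under a genericity hypothesis, as in [15]. We replace that hypothesis by two arguments: an analytic continuation to a solvable limit, and a parity argument based on the exchange of the two units.

Section 2 fixes the terminology, Section 3 describes the model, and Section 4 states the results. Sections 5 and 6 contain the proofs, and Section 7 discusses their scope.

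## 2 Intermittency near an invariant manifold

Let $d_\perp$ measure the distance from an invariant manifold. We call a bounded trajectory *in-out intermittent* if

$$\liminf_{t\to\infty}d_\perp=0<\limsup_{t\to\infty}d_\perp ,$$

and its long visits to the manifold follow first a transversally attracting invariant set and then a different, transversally repelling one. In [2] the notion is formulated for attractors. As in [6], we apply it to individual trajectories.

The connection from the "in" set to the "out" set lies in the manifold and is protected by symmetry. The difficulty is the return. In our system the stable manifold of the "in" set has codimension two, and an intermittent trajectory must come arbitrarily close to it again and again.

## 3 Model description

The model of [6] is, for $i=1,2$,

$$
\begin{aligned}
\dot x_i&=x_i(a-x_i)(x_i-1)-y_i+\sum_{j=1}^2M_j\big(x_{3-i}(t-\tau_j)-x_i\big),\\
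\dot y_i&=bx_i-cy_i+\sum_{j=1}^2M_j\big(y_{3-i}(t-\tau_j)-y_i\big).
\end{aligned}\tag{1}
$$

Equal histories of the two units form the invariant synchronization manifold (ISM). We put $d_\perp=|(x_1-x_2,\,y_1-y_2)|$ and denote the origin by $O$.

An uncoupled unit has eigenvalues $\alpha\pm i\Omega$ at the origin, where $\alpha=-(a+c)/2$ and $\Omega^2=b-(c-a)^2/4$. Define

$$
\varrho=\frac\alpha\Omega,\qquad \gamma=\frac{c-a}{2\Omega},\qquad \beta=\frac{\Omega}{(1+a)^2},\qquad g_\pm=\frac{\gamma+i(2\mp\varrho)}{(2\mp\varrho)^2-1},
$$

$$
n_1=\frac{4(\gamma-\varrho)}{1+\varrho^2}-2g_+-3\beta,\qquad 
n_2=\frac{8\gamma}{1+\varrho^2}-4g_--6\beta,\qquad 
n_3=n_1+\frac{8\varrho}{1+\varrho^2},\tag{2}
$$

and $\nu_j=n_j/(\gamma-i)$.

Let $\mathcal R$ be the open set of $(a,b,c)$ with $-1<a<0$, $c>0$, $\Omega^2>0$ and $0<\varrho<1/25$, for which $\nu_1$ and $\nu_2-\nu_1$ lie in the cone

$$\mathcal C=\{\nu:\ |\operatorname{Im}\nu|<\tfrac38\operatorname{Re}\nu\}.$$

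As $\varrho,\gamma,\beta\to0$, both numbers tend to $4/3$. Hence $\mathcal R$ contains every slow-fast unit with $0<c<-a$ for which $b$ and $a^2/b$ are small enough.

Fix an odd $k$ with $0.85<k\pi\varrho/2<1$, which exists because $\pi\varrho<0.15$. Put $w=\frac12k\pi\varrho\,e^{i\pi/4}$. We work near the couplings

$$
M_1=M_2=\frac\alpha2,\qquad \tau_1=\frac{3\pi}{4\Omega},\qquad \tau_2=\tau_1+\frac{k\pi}\Omega .\tag{3}
$$

We keep $\tau_2/\tau_1$ fixed, so open sets of couplings refer to $(M_1,M_2,\tau_1)$. After rescaling time by $\tau_1$, the equation depends smoothly on these parameters.

Define

$$
(A_1,B_1,C_1)=\frac{-i(\nu_1,\nu_2,\nu_3)}{1+w},\qquad (A_2,B_2,C_2)=\frac{-i(\nu_1,\nu_2,\nu_3)}{1-w},
$$

and write hats for real parts. Since $\arg(1+w)>\arctan\frac38$ and $\arg(1-w)<-\arctan\frac38$, the cone conditions give

$$\hat B_1<\hat A_1<0<\hat A_2<\hat B_2.\tag{4}$$

The following numbers are therefore positive:

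$$
m_0=\frac{\hat B_2-\hat A_1}{\hat A_2-\hat B_1},\qquad 
\mu=\hat B_2-m_0\hat A_2=\frac{\hat A_1\hat A_2-\hat B_1\hat B_2}{\hat A_2-\hat B_1},\qquad 
r=-\frac{\hat A_1}\mu,\qquad s=\frac{m_0\hat A_2}\mu .
$$

Finally, put $I=\operatorname{Im}(C_1C_2)$.

The values of [6] are $(a,b,c)=(-0.025,\,0.00652,\,0.02)$. They give $(\varrho,\gamma,\beta)\approx(0.03224,\,0.29014,\,0.08158)$ and

$$\nu_1\approx1.420+0.172i,\qquad \nu_2\approx2.786+0.650i,\qquad \nu_3\approx1.489+0.409i,$$

so this unit lies in $\mathcal R$. With $k=19$, the point (3) is $M_1=M_2=0.00125$, $\tau_1\approx30.4$, $\tau_2\approx800.1$, and $r\approx0.79$, $s\approx13.2$. Also $I\ne0$, because $\nu_3^2$ and $1/(1-w^2)$ both lie in the open first quadrant.

## 4 Overview of the dynamics

At (3), a tangential eigenvalue $\lambda_+$ and a transverse eigenvalue $\lambda_-$ of $O$ both equal $i\Omega$. By Lemma 1 below, we may specify nearby couplings through

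$$
\operatorname{Re}\lambda_+=-\epsilon\hat A_1,\qquad \operatorname{Re}\lambda_-=-\epsilon m\hat A_2,\qquad \operatorname{Im}(\lambda_--\lambda_+)=\epsilon\delta .\tag{5}
$$

Throughout, $m$ is near $m_0$, $|\delta|$ is large, and $\epsilon>0$ is chosen last and small.

Section 5 introduces a function $Y$ comparable to $d_\perp^2/\epsilon$. A *laminar phase* is a maximal time interval with $Y<1/2$, and a *burst* is one with $Y>1/2$.

### 4.1 The two invariant sets

**Theorem 1.** Let $(a,b,c)\in\mathcal R$.

(a) The origin has exactly two unstable eigenvalues, both tangential to the ISM. Its unstable manifold is a disc in the ISM, bounded by a periodic orbit $\Gamma$ that is stable within the ISM.

(b) $\Gamma$ has exactly two unstable Floquet exponents. They are transverse and equal

$$\epsilon\Big(\hat B_2-m\hat A_2\pm i\sqrt{\big(\delta+\operatorname{Im}(B_2-A_1)\big)^2-|C_2|^2}\Big)+o(\epsilon).$$

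(c) Let $\Lambda_\Gamma$ be their real part and $\Lambda_O=-\operatorname{Re}\lambda_-$. A laminar phase of length $T$ that starts near $W^s(O)$ follows $O$ for a time $T_{\rm in}$ and then $\Gamma$ for a time $T-T_{\rm in}+o(T)$. As $T\to\infty$,

$$\frac{T_{\rm in}}T\to\frac{\Lambda_\Gamma}{\Lambda_O+\Lambda_\Gamma},\qquad \frac{\min\log d_\perp}{T}\to-\frac{\Lambda_O\Lambda_\Gamma}{\Lambda_O+\Lambda_\Gamma}.$$

(d) For some $m$ there is a heteroclinic cycle $O\to\Gamma\to O$ or $O\to\Gamma\to\Gamma'\to O$, where $\Gamma'$ is an antiphase periodic orbit outside the ISM.

### 4.2 Regime 1: Perpetual intermittency

**Theorem 2.** For almost every $(a,b,c)\in\mathcal R$ there is a nonempty open set of positive couplings at which Theorem 1(a)–(c) hold, together with the following.

(a) There is a heteroclinic cycle as in Theorem 1(d).

(b) There are disjoint compact intervals $J_1<J_2<\cdots$, tending to infinity, with this property. For every sequence $(j_n)_{n\in\mathbb Z}$ of positive integers, (1) has a bounded solution on the whole time axis whose $n$-th laminar phase has length in $J_{j_n}$.

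(c) If $(j_n)_{n\ge0}$ is unbounded, this solution is in-out intermittent, with "in" set $O$ and "out" set $\Gamma$. Its $\omega$-limit set meets the ISM only within the closed disc of Theorem 1(a).

(d) There is a compact invariant set of positive topological entropy.

These properties persist under small changes of $a,b,c$.

### 4.3 Regime 2: Attracting in-out oscillations

**Theorem 3.** Let $(a,b,c)\in\mathcal R$ satisfy $I\neq0$ and $r\ne s$, as the values of [6] do. For every $N$ there is a nonempty open set of positive couplings at which (1) has a compact, asymptotically stable invariant set outside the ISM. Every trajectory on this set repeats the following cycle forever. It passes within $1/N$ of $O$, then within $1/N$ of $\Gamma$, and is then ejected, while $d_\perp$ varies by a factor greater than $N$. Distances are measured in units of the size of $\Gamma$.

## 5 Analyzing the trajectories

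### 5.1 Reduction to four dimensions

Put $Q(\lambda)=\sum_jM_je^{-\lambda\tau_j}$ and $p_\pm(\lambda)=\lambda+M_1+M_2\mp Q(\lambda)$. The tangential $(+)$ and transverse $(-)$ eigenvalues of $O$ are the solutions of $p_\pm(\lambda)=\alpha+i\Omega$ and their conjugates.

**Lemma 1.** At (3), each of these two equations has the simple root $i\Omega$ and no other root with $\operatorname{Re}\lambda\ge0$. The three left-hand sides of (5) are local coordinates on the space of couplings.

*Proof.* With $\zeta=\lambda-i\Omega$, the equations read

$$\zeta=\pm\tfrac\alpha2e^{-\lambda\tau_1}\big(1-e^{-\zeta k\pi/\Omega}\big).$$

For $\operatorname{Re}\zeta\ge0$ the right side has modulus at most $|w||\zeta|$. Since $|w|<1$, this forces $\zeta=0$. The root is simple because $p_\pm'(i\Omega)=1\pm w$.

A variation of the couplings gives $(1\pm w)\,d\lambda_\pm=-dM\pm dQ$, where

$$dM=dM_1+dM_2,\qquad dQ=-\frac w{|w|}(dM_1-dM_2)-i\Omega w\,\frac{d\tau_1}{\tau_1}.$$

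Suppose the three coordinates are stationary. Then $d\lambda_+=d\lambda_-$ is imaginary. Adding the two relations gives $d\lambda_\pm=-dM$, which is real. Hence $dM=dQ=0$, and the variation vanishes. ∎

By the centre manifold theorem [16], there is a locally attracting four-dimensional invariant manifold, of any prescribed finite smoothness in the state and the parameters. It can be chosen symmetric, with coordinates $(u,v)\in\mathbb C^2$ in which the exchange of units is $\kappa(u,v)=(u,-v)$. The ISM is then $v=0$, and $d_\perp$ is comparable to $|v|$.

We now compute the cubic normal form. Put $q=1+a$ and $\xi_\pm=(x_1\pm x_2)/2$. The equations for $\xi_+$ and $\xi_-$ have the nonlinear terms

$$q(\xi_+^2+\xi_-^2)-\xi_+^3-3\xi_+\xi_-^2\qquad\text{and}\qquad 2q\xi_+\xi_--3\xi_+^2\xi_--\xi_-^3 .$$

The linear response of $\xi_\pm$ to a forcing $e^{\lambda t}$ is

$$R_\pm(\lambda)=\frac{p_\pm(\lambda)+c}{(p_\pm(\lambda)-\alpha)^2+\Omega^2}.$$

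Write $R_\pm^0=R_\pm(0)$ and $R_\pm^2=R_\pm(2i\Omega)$. At (3) we have $Q(0)=\alpha$ and $Q(2i\Omega)=i\alpha$, so

$$\Omega R_\pm^0=\frac{\gamma\mp\varrho}{1+\varrho^2},\qquad \Omega R^2_\pm=-g_\pm,\qquad \operatorname*{Res}_{\lambda=i\Omega}R_\pm=\frac{\gamma+i}{2i(1\pm w)}.$$

To second order, with c.c. denoting the conjugate of all preceding terms,

$$
\begin{aligned}
\xi_+&=u+qR_+^0(|u|^2+|v|^2)+qR_+^2(u^2+v^2)+\text{c.c.},\\
\xi_-&=v+2qR_-^0u\bar v+2qR_-^2uv+\text{c.c.}
\end{aligned}
$$

Substitution gives the resonant forcing $N_1|u|^2u+N_2|v|^2u+N_3v^2\bar u$ of $\xi_+$. The forcing of $\xi_-$ is the same with $u$ and $v$ exchanged. The coefficients are

$$
\begin{aligned}
N_1&=q^2(4R_+^0+2R_+^2)-3,\\
N_2&=4q^2(R_+^0+R_-^0+R_-^2)-6,\\
N_3&=q^2(4R_-^0+2R_+^2)-3 .
\end{aligned}
$$

Thus $N_j=q^2n_j/\Omega$. The normal form coefficients are $N_j$ times the residues. Up to the positive factor $q^2(1+\gamma^2)/(2\Omega)$, they are the numbers $A_j,B_j,C_j$.

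We absorb this factor, scale amplitudes by $\sqrt\epsilon$ and use the slow time $\epsilon t$. This gives

$$
\begin{aligned}
\dot u&=(i\omega-\hat A_1)u+A_1|u|^2u+B_1|v|^2u+C_1v^2\bar u+O(\sqrt\epsilon),\\
\dot v&=(i\omega+i\delta-m\hat A_2)v+A_2|v|^2v+B_2|u|^2v+C_2u^2\bar v+O(\sqrt\epsilon),
\end{aligned}\tag{6}
$$

where $\omega=\operatorname{Im}\lambda_+/\epsilon$. The remainders commute with $\kappa$ and are $O(\sqrt\epsilon)$ in $C^3$ on bounded sets. Dropping them gives the *truncated system*, which also commutes with a common rotation of $u$ and $v$.

### 5.2 The heteroclinic triangle

Put

$$X=|u|^2,\qquad Y=|v|^2/m,\qquad H=X+Y-1,\qquad \theta=\arg v,\qquad \phi=\arg(v/u).$$

The truncated system satisfies exactly

$$
\dot H=2H(\hat A_1X+m\hat A_2Y)+2XY\Big\{(\hat A_2-\hat B_1)(m_0-m)+\operatorname{Re}\big[(mC_1+\bar C_2)e^{2i\phi}\big]\Big\}.\tag{7}
$$

For large $|\delta|$, we remove the terms with $C_1,C_2$ by the substitution

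$$u\mapsto u+\frac{C_1v^2\bar u}{2i\delta},\qquad v\mapsto v-\frac{C_2u^2\bar v}{2i\delta}.$$

At order $1/\delta$ this leaves two kinds of terms. Those that depend on $\phi$ are removed by a second substitution of size $\delta^{-2}$. The others are $iC_1C_2|uv|^2u/\delta$ in $\dot u$, $-iC_1C_2|uv|^2v/\delta$ in $\dot v$, and pure frequency shifts.

Both substitutions commute with $\kappa$ and with common rotations, and they fix the two axes. From now on we use the new variables, unless stated otherwise. Up to $O(\delta^{-2})+O(\sqrt\epsilon)$,

$$
\begin{aligned}
\dot X&=2X\big[\hat A_1(X-1)+m\hat B_1Y-\delta^{-1}mIXY\big],\\
\dot Y&=2Y\big[m\hat A_2(Y-1)+\hat B_2X+\delta^{-1}mIXY\big].
\end{aligned}\tag{8}
$$

For $m=m_0$ and $|\delta|=\infty$ this becomes

$$\dot X=-2\mu X(rH+Y),\qquad \dot Y=2\mu Y(sH+X).\tag{9}$$

System (9) has a heteroclinic triangle $(0,0)\to(1,0)\to(0,1)\to(0,0)$. Its vertices represent $O$, $\Gamma$ and $\Gamma'$.

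The large frequencies do not obstruct perturbation theory. Up to a rotation of the two phases, the time-one map of (6) is $C^2$-close to that of the averaged system. These rotations form a compact group of symmetries of the averaged system. By persistence of normally hyperbolic sets [17], the three saddles and compact parts of their invariant manifolds persist, with uniform local estimates. For the same reason, at fixed $\delta$ these manifolds converge in $C^1$ to those of the truncated system as $\epsilon\to0$.

On the hypersurface $Y=1/2$, take cross-sections $\Sigma$ near $X=1/2$ and $\Sigma'$ near $X=0$. We need the following objects.

- $W^u(\Gamma)$ and $W^s(\Gamma')$ cut $\Sigma$ in tori $H=h^u(\theta,\phi)$ and $H=h^s(\theta,\phi)$.
- $W^s(O)$ contains a $C^1$-small graph $u=\sigma_s(v)$ over $Y\le0.6$. It cuts $\Sigma'$ in a circle $\mathcal S$.
- $W^u(\Gamma')$ contains a $C^1$-small graph $u=\sigma_u(v)$ over $0.4\le Y\le1.1$. It cuts $\Sigma'$ in a circle $\mathcal U$.

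Both circles are invariant under $\kappa$. We make no assumption about their relative position.

**Lemma 2.**

(i) The flow defines a homeomorphism $\mathcal L$ from the points of $\Sigma'\setminus\mathcal S$ near $\mathcal S$ onto the points of $\Sigma$ just below the torus $h^u$. The passage time tends to infinity exactly when the initial point tends to $\mathcal S$, and exactly when the final point tends to the torus.

(ii) Likewise, the flow defines a homeomorphism $\mathcal B$ from the points just below $h^s$ onto the points of $\Sigma'\setminus\mathcal U$ near $\mathcal U$, with the corresponding statement on passage times.

(iii) Along both passages $\dot\theta=\omega+\delta+O(1)$. Moreover,

$$\frac d{dt}\arg\frac v{u-\sigma(v)}=\delta+O(1),$$

where $\sigma=\sigma_s$ along $\mathcal L$ and $\sigma=\sigma_u$ along $\mathcal B$. The $O(1)$ bounds are independent of $\delta$ and $\epsilon$.

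The maps commute with $\kappa$, and the neighbourhoods and limits are uniform in small $\epsilon$.

*Proof.* An orbit that enters a small neighbourhood of a saddle close to its stable manifold, but not on it, stays for a long time and leaves close to the unstable manifold. The converse holds in backward time. The rest of each passage takes bounded time.

A point near $\mathcal S$ therefore passes $O$ and follows the disc $W^u(O)$ to $\Gamma$. It does not lie on $W^s(\Gamma)$, which within the centre manifold is contained in $v=0$. So it leaves along $W^u(\Gamma)$, on the side containing the disc. This argument reverses, because $W^u(O)$ also lies in $v=0$. This proves (i). Part (ii) is the same argument for a single passage near $\Gamma'$.

For (iii), write the equations as $\dot u=i\omega u+f$ and $\dot v=i(\omega+\delta)v+g$. Here $f$ and $g$ have uniformly bounded derivatives, and $g(u,0)=0$. This gives the formula for $\dot\theta$. Invariance of the graph of $\sigma$ gives

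$$\frac d{dt}(u-\sigma)=i\omega(u-\sigma)+f(u,v)-f(\sigma,v)-D\sigma\,\big[g(u,v)-g(\sigma,v)\big].$$

The terms after the first are $O(|u-\sigma|)$, and the second formula follows. ∎

Thus $\mathcal L$ describes a laminar phase and $\mathcal B$ describes a burst.

### 5.3 Proof of Theorem 1

On $v=0$, system (6) is a supercritical Hopf normal form with a small remainder. Together with Lemma 1, this gives (a).

Linearize the truncated form of (6) at $|u|=1$, $v=0$, in the frame rotating with $u$. The transverse equation is

$$\dot v=(i\delta-m\hat A_2+B_2-i\operatorname{Im}A_1)\,v+C_2\bar v .$$

Its eigenvalues give (b). The directions off the centre manifold are stable.

For (c), a laminar passage spends only bounded time outside any given neighbourhoods of $O$ and $\Gamma$. Since $v=0$ is invariant, inside these neighbourhoods $v$ obeys a linear equation arbitrarily close to the transverse variational equation. In both cases the transverse exponents are a conjugate pair. Hence $\log|v|$ falls by $\Lambda_OT_{\rm in}+o(T)$ and then rises by $\Lambda_\Gamma(T-T_{\rm in})+o(T)$. Its initial and final values are equal, which proves (c).

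For (d), let $Z_m$ be the set $\mathcal B^{-1}(\mathcal S\setminus\mathcal U)$, with the torus $h^s$ added if $\mathcal S\cap\mathcal U\neq\emptyset$. By Lemma 2, $Z_m$ is compact and connected, depends upper semicontinuously on $m$, and lies close to that torus.

Take a small interval around $m_0$. By (7), for large $|\delta|$ the set $Z_m$ lies below $h^u$ at the left end and above it at the right end. Both conditions are open in $m$, so $Z_m$ meets the torus $h^u$ for some $m$. The intersection gives a connection $\Gamma\to O$, or connections $\Gamma\to\Gamma'\to O$. ∎

## 6 The mechanism

### 6.1 The two tori cross

In the truncated system, $h^u-h^s$ depends only on $\phi$. Call this function $D(\phi)$. By the symmetry $\kappa$, it has period $\pi$.

**Proposition 1.** For almost every $(a,b,c)\in\mathcal R$ there are arbitrarily large $\delta>0$, and corresponding $m$ near $m_0$, for which $D$ takes both signs.

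*Proof.* Fix $\varrho$ and $k$, and hence $w$. We deform the remaining coefficients to a solvable limit.

*Step 1: a path of coefficients.* Replace $\beta$ by $K=\operatorname{Re}n_1/\gamma$, and put $K_0=2\operatorname{Im}g_+>4/3$. Then (2) becomes

$$
\nu_1=\frac{K\gamma-iK_0}{\gamma-i},\qquad \nu_2=2\nu_1+\frac{e_0+e_1\gamma+ie_2}{\gamma-i},\qquad \nu_3=\nu_1+\frac{e_0}{\gamma-i},
$$

where

$$
e_0=\frac{8\varrho}{1+\varrho^2},\qquad e_1=\frac{32\varrho}{(1-\varrho^2)(9-\varrho^2)},\qquad e_2=\frac{8\varrho(5-\varrho^2)}{(1-\varrho^2)(9-\varrho^2)}.
$$

These expressions are analytic in $(1/\gamma,K)$, including at $1/\gamma=0$.

We have $e_0^2+e_1^2+e_2^2<(10\varrho)^2$. So for $K=K_0$ and every $\gamma>0$,

$$\nu_1=K_0,\qquad |\nu_2-\nu_1-K_0|<10\varrho<0.3K_0 .$$

Since $0.3<3/\sqrt{73}$, both $\nu_1$ and $\nu_2-\nu_1$ then lie in $\mathcal C$.

Starting from a given point of $\mathcal R$, follow three segments.

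1. Move $K$ to $K_0$. The cone conditions persist because $\mathcal C$ is convex.
2. Decrease $1/\gamma$ to $0$.
3. Decrease $K$ to $0$. On this segment $\nu_1=\nu_3=K$ and $\nu_2=2K+e_1$.

The inequalities (4) hold along this compact path, except that $\hat A_1=\hat A_2=0$ at its endpoint. In particular $\mu>0$ throughout.

*Step 2: an analytic obstruction.* Modulo common rotations, $\Gamma$ and $\Gamma'$ are equilibria of analytic vector fields. Near the path, their transverse eigenvalues have real parts close to $\mu$ and $-\mu$. These are separated from the radial eigenvalues, also at the endpoint. The corresponding strong unstable and strong stable manifolds are therefore analytic in the state and the parameters. They define $D$ on a connected neighbourhood of the whole path.

As $\delta\to\infty$, the functions $D$ and $\partial_mD$ converge uniformly to their counterparts for the averaged planar system. By (7), the planar splitting vanishes at $m_0$, where its derivative is

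$$-2(\hat A_2-\hat B_1)\int_{-\infty}^\infty XY\exp\Big(-2\int_0^t(\hat A_1X+m_0\hat A_2Y)\,dt'\Big)dt<0 .$$

Fix a large $\delta$. The equation $D(0)=0$ then defines an analytic function $m=m_*(1/\gamma,K)$ near $m_0$. Hence

$$\mathcal E(1/\gamma,K)=\int_0^\pi D(\phi)^2\big|_{m=m_*}\,d\phi$$

is analytic near the path. Wherever $\mathcal E\ne0$, a small change of $m$ makes $D$ take both signs, since $\partial_mD<0$.

*Step 3: the obstruction does not vanish.* The condition $\mathcal E=0$ means that the two manifolds coincide, so we may test it in the original variables of (6). Work on the last segment, with $K$ small.

At $K=0$ we have $A_j=C_j=0$, and the connection is

$$X+Y=1,\qquad \dot Y=2\mu XY .$$

Along it, $\dot\phi$ is a linear combination of $X=(\log Y)^{\displaystyle\cdot}/(2\mu)$ and $Y=-(\log X)^{\displaystyle\cdot}/(2\mu)$. So the orbit that crosses $Y=1/2$ at phase $\phi_0$ has

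$$e^{2i\phi}=e^{2i\phi_0}(2Y)^{i\vartheta_1}(2X)^{i\vartheta_2}$$

for some real $\vartheta_1,\vartheta_2$.

For small $K$, the quantities $A_j$, $C_j$, $m_*-m_0$ and the values of $H$ on the two manifolds are all $O(K)$. Integrating (7), we find that the splitting at $\phi_0$ is a constant plus

$$
\frac1\mu\operatorname{Re}\Big[(m_0C_1+\bar C_2)\,2^{i(\vartheta_1+\vartheta_2)}\,\mathrm B(1+i\vartheta_1,1+i\vartheta_2)\,e^{2i\phi_0}\Big]+O(K^2).
$$

Euler's beta function $\mathrm B$ has no zeros when both arguments have positive real part. Furthermore,

$$m_0C_1+\bar C_2=-iK\Big(\frac{m_0}{1+w}-\frac1{1-\bar w}\Big).$$

The bracket could vanish only if $1-w^2=1-i|w|^2$ were real. Thus the splitting is not constant for small $K>0$, and $\mathcal E\not\equiv0$.

The zero set of $\mathcal E$ therefore has measure zero. Take countably many neighbourhoods and all sufficiently large integers $\delta$, and then apply Fubini's theorem in $\varrho$. This gives the claim in the variables $(\varrho,\gamma,\beta)$.

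These variables are local coordinates on $\mathcal R$. Indeed $(\varrho,\gamma,\Omega)$ determine $(a,b,c)$, and at fixed $\varrho,\gamma$ we have $\partial\beta/\partial\Omega=(1-a)/(1+a)^3\ne0$. ∎

### 6.2 The return to the origin

Fix parameters as in Proposition 1. Choose $\eta>0$ and two arcs of length $\ell>0$ in $\mathbb R/\pi\mathbb Z$ on which $D>3\eta$ and $D<-3\eta$, respectively. For small $\epsilon$ we have $|h^u-h^s-D|<\eta$.

By Lemma 2 there is a fixed tube in $\Sigma'$ on which $\mathcal L$ and $\mathcal B^{-1}$, away from their singular circles, take values within $\eta$ of the respective tori. For small $\epsilon$ this tube contains $\mathcal S$ and $\mathcal U$. Fix $\eta'\le\eta$ so small that $\mathcal L^{-1}$ and $\mathcal B$ carry points at most $\eta'$ below the respective tori into the tube.

A *$\Gamma$-path* is a path in $\Sigma$ that starts at depth $\eta'$ below $h^u$ and ends on that torus, with depth in $(0,\eta']$ in between. A *$\Gamma'$-path* is defined in the same way using $h^s$. An interval of length greater than $\pi-\ell$ meets both chosen arcs, which gives the following fact.

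> **(∗)** A path within $\eta$ of the torus $h^s$, along which $\phi$ sweeps an interval longer than $\pi-\ell$, contains a $\Gamma$-path. The same holds with $h^u$ and $\Gamma'$-paths.

Define the exit phases $\Psi^+=\phi\circ\mathcal L$ and $\Psi^-=\phi\circ\mathcal B^{-1}$. All angles are lifted continuously along paths.

**Lemma 3.** At least one of the following holds.

(A) $\Psi^-$ sweeps an interval of length $\pi$ along a compact arc of $\mathcal S\setminus\mathcal U$.

(B) There is a sequence of compact arcs in $\mathcal U\setminus\mathcal S$, converging to a point of $\mathcal S$, along each of which $\Psi^+$ sweeps an interval of length $\pi$.

(C) $\mathcal S=\mathcal U$.

*Proof.* Suppose first that the circles are disjoint. Follow half of $\mathcal S$, from a point $p$ to $\kappa p$. The map $\mathcal B^{-1}$ commutes with $\kappa$, and $\kappa$ shifts $\phi$ by $\pi$. So $\Psi^-$ changes by an odd multiple of $\pi$, and (A) holds.

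Suppose next that the circles meet but differ. On $Y=1/2$ put $u_*(\theta)=\sigma_u-\sigma_s$. Let $\theta$ tend to a zero of $u_*$ through an interval on which $u_*\neq0$. By Lemma 2(iii),

$$
\begin{aligned}
\Psi^+|_{\mathcal U}&=\theta-\arg u_*+\Theta^++O(1),\\
\Psi^-|_{\mathcal S}&=\theta-\arg u_*-\Theta^-+O(1),
\end{aligned}
$$

where $\Theta^\pm$ are at least $\delta/2$ times the respective passage times. Both passage times tend to infinity, so the difference of the two phases does too. At least one of the phases is therefore unbounded, which gives (A) or (B). ∎

**Proof of Theorem 2.** In cases (A) and (C) we use $\Gamma$-paths and the backward return map $F=\mathcal B^{-1}\mathcal L^{-1}$. In case (B) we use $\Gamma'$-paths and the forward return map $F=\mathcal L\mathcal B$. The *width* of a path is the oscillation of $\theta$ in cases (A) and (B), and the oscillation of $\phi$ in case (C).

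We construct intervals $J_j$ and finite constants $\Delta_j$, $T_{ij}$ with the following property.

> **(S)** For all $i,j$, every such path of width at most $\Delta_i$ has a subpath that $F$ maps onto a path of the same kind, of width at most $\Delta_j$. On this subpath the laminar length lies in $J_j$ and the return time is at most $T_{ij}$.

*Case (A).* Take a thin compact tube around the arc, disjoint from $\mathcal U$. Make it so thin that $\Psi^-$ sweeps more than $\pi-\ell$ along every path traversing it. On this tube the burst time is bounded, and the oscillation of $\theta\circ\mathcal B^{-1}$ is at most some $\Delta$. Put $\Delta_j=\Delta$ for all $j$.

Along a $\Gamma$-path the laminar length starts below a fixed bound and tends to infinity. For large $T$ there is thus a subpath on which it runs from $T$ to $2T$ without leaving $[T,2T]$. The image of this subpath under $\mathcal L^{-1}$ is uniformly close to $\mathcal S$ when $T$ is large. By Lemma 2(iii), $\theta$ changes along the image by at least $\omega T/2-\Delta>4\pi$.

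The image therefore traverses the tube, and (∗) gives (S). For the $J_j$ we may take any disjoint intervals $[T_j,2T_j]$ with $T_j$ large and tending to infinity.

*Case (B).* Take a thin tube of the same kind around the $j$-th arc, now disjoint from $\mathcal S$. Let $\Delta_j$ bound the oscillation of $\theta\circ\mathcal L$ on it, and let $J_j$ be the range of the laminar length on it. These ranges tend to infinity, so after passing to a subsequence they are disjoint.

Now repeat the preceding argument with $\mathcal B$ in place of $\mathcal L^{-1}$. Use burst times in $[T,2T]$, with $T$ large in terms of $\Delta_i$ and the $j$-th tube. This gives (S).

*Case (C).* Here $\sigma_s=\sigma_u$ on $\Sigma'$, so the two angles in Lemma 2(iii) agree there. Up to a bounded error, $\phi-\phi\circ F$ lies between $\delta/2$ and $2\delta$ times the return time. The return time is at least the laminar length, and it is bounded when the laminar length is bounded.

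Put $\Delta_j=\pi$. Given a large $T_j$, choose $T_j'$ so large that $\phi\circ F$ must sweep more than $\pi$ as the laminar length runs from $T_j$ to $T_j'$. Restrict to a piece on which it sweeps exactly $\pi$, and apply (∗). This gives (S) with $J_j=[T_j,T_j']$, and these intervals can be chosen disjoint.

*Realizing a sequence.* Start with a path on which $\theta$ and $\phi$ are constant. Apply (S) successively along the block $j_{-N},\dots,j_N$, in the time direction of $F$. This gives an orbit segment realizing the block.

Each interior return time is bounded in terms of two adjacent symbols, independently of $N$. Let $N\to\infty$ and take a convergent subsequence of the section points with index zero. The sections are transverse and the $J_j$ are closed, so the limit orbit realizes the whole sequence. It stays in a compact part of the centre manifold and is therefore a complete bounded solution of (1). This proves (b).

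Every burst has $d_\perp$ bounded away from zero. Together with Theorem 1(c), this gives the intermittency in (c). Near the origin, every compact invariant subset of the ISM lies in the closed disc bounded by $\Gamma$. This gives the statement on the $\omega$-limit set.

For (d), use only two symbols. The return times are then bounded, and we obtain a compact invariant set whose return map factors onto the full two-shift. Its entropy is positive.

For (a), in case (A) apply (∗) to the image of the arc under $\mathcal B^{-1}$. The endpoint of the resulting $\Gamma$-path lies in $W^u(\Gamma)\cap W^s(O)$. In cases (B) and (C) the circles meet, which gives $\Gamma'\to O$. The tori also meet, which gives $\Gamma\to\Gamma'$.

We have used only strict inequalities on the coefficients, the sign change of $D$, and the smallness of the remainders. These conditions are open in $(a,b,c,\epsilon,m,\delta)$. Lemma 1 converts this into openness in the couplings. ∎

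### 6.3 Proof of Theorem 3

Normalize $Y=|v|^2/m_0$, and choose $m$ by $m\hat A_2=m_0\hat A_2-\chi/\delta$, with a constant $\chi$. Up to $O(\delta^{-2})+O(\sqrt\epsilon)$, the amplitude equations are (9) plus the perturbation

$$\frac2\delta\big(-m_0IX^2Y,\ \chi Y+m_0IXY^2\big).$$

Multiplied by $X^{s-1}Y^{r-1}$, the field (9) is Hamiltonian with Hamiltonian $2\mu V$, where

$$V=X^sY^r(1-X-Y).$$

Since $\log V$ is strictly concave, the level curves of $V$ are ovals filling the triangle. By Green's theorem, the first-order change of $V$ during one turn at level $V_0$ is

$$
-\frac1{\mu\delta}\iint_{V>V_0}X^{s-1}Y^{r-1}\big[r\chi+m_0I(r-s)XY\big]\,dX\,dY.\tag{10}
$$

Let $G(V_0)$ be the mean of $XY$ over $\{V>V_0\}$ with weight $X^{s-1}Y^{r-1}$. This function is analytic. At the centre of the ovals, and as $V_0\to0$, it has the respective limits

$$\frac{rs}{(r+s+1)^2}\qquad\text{and}\qquad\frac{rs}{(r+s+1)(r+s+2)} .$$

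These differ, so there are arbitrarily small levels $V_1<V_2$ with $G(V_1)\neq G(V_2)$.

Because $I(r-s)\ne0$, we can choose $\chi$ so that (10) has opposite signs at these two levels. We then choose the sign of $\delta$ so that it is positive at $V_1$ and negative at $V_2$.

Averaging along the ovals gives a function $\tilde V=V+O(1/\delta)$. Its time derivative equals (10) divided by the period, up to $O(\delta^{-2})+O(\sqrt\epsilon)$. For large $|\delta|$ and small $\epsilon$, the compact set $V_1\le\tilde V\le V_2$ is therefore a trapping region.

Its maximal invariant set is asymptotically stable in the centre manifold. It is also asymptotically stable for (1), because that manifold is attracting. During each turn, its orbits stay close to an oval. For small $V_2$ these ovals are close to the boundary of the triangle, which gives the stated cycle. All conditions used are open. ∎

## 7 Conclusions

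We have proved that a saddle fixed point and a saddle periodic orbit generate in-out intermittency in the delay-coupled FHN pair. The intermittency can last forever, has unbounded laminar phases and survives changes of the parameters. The synchronized dynamics involved consists only of the two saddles and the disc between them. The return to the origin is forced by the exchange symmetry, so the exponentially small displacement between $\mathcal S$ and $\mathcal U$ never has to be evaluated.

The results have three limits.

1. The couplings lie near (3), where the bursts have small absolute amplitude. We prove nothing about the couplings simulated in [6] or about their large extreme events.
2. Theorem 2 excludes a null set of units. It applies arbitrarily close to the values of [6], but we have not shown that this particular triple avoids the null set. Theorems 1 and 3 do apply to it.
3. The intermittent set of Theorem 2 is not shown to attract, and the attractor of Theorem 3 has bounded laminar lengths. Whether a single attractor of (1) combines both properties remains open.
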